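\documentclass[orivec]{llncs}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\limp}{\rightarrow}
\newcommand{\mimp}{\mathbin{-\!\!*}}
\newcommand{\simp}{\triangleright}
\newcommand{\lsbbi}{\ensuremath{\mathit{LS}_{\mathit{BBI}}}}
\newcommand{\Lf}[1]{\mathsf{L}(#1)}
\newcommand{\Rf}[1]{\mathsf{R}(#1)}

\begin{document}

\title{A Direct Proof of Completeness and Cut-elimination\\
for the Labelled Sequent Calculus for BBI}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give a short, self-contained proof that the labelled sequent calculus
\lsbbi{} of H\'ou, Tiu and Gor\'e is sound and complete for Boolean BI and
admits cut-elimination. Earlier proofs either permute cuts, or build a
counter-model for an auxiliary calculus without label substitutions and then
translate back. We build the counter-model in \lsbbi{} itself. Labels are
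natural numbers and proof search substitutes only downwards, so the labels
that are never replaced can serve as worlds. One saturation lemma then covers
all the rules. The proof applies to arbitrary sequents and uses no lemma on
substitution, weakening, invertibility or contraction.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Boolean BI (BBI) is a classical member of the family of bunched
logics~\cite{OP99}. It adds to classical propositional logic a multiplicative
conjunction $*$ with unit $\top^*$ and residual $\mimp$, and it underlies the
assertion language of separation logic~\cite{Rey02}. Its general Kripke
semantics is given by non-deterministic monoids~\cite{GL06}.

H\'ou, Tiu and Gor\'e~\cite{HTG13} designed the labelled sequent calculus
\lsbbi{} for proof search in this semantics. Their main result is that
\lsbbi{} is sound, is complete, and admits cut-elimination. Following
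Negri~\cite{Neg05}, they prove height-preserving substitution, weakening,
invertibility and contraction, and then reduce cuts case by case. For
completeness they simulate a Hilbert system, whose own completeness is the
theorem of Galmiche and Larchey-Wendling~\cite{GL06}.

One would rather obtain both results at once, by reading a counter-model off
an infinite branch of a failed cut-free search. The obstacle is that three
rules of \lsbbi{} substitute one label for another throughout the sequent.
The union of the sequents on a branch then need not describe a model, and a
formula may be relabelled before the search attends to it. The closest earlier
work, by H\'ou, Clouston, Gor\'e and Tiu~\cite{HCGT14}, meets this obstacle in
an extension of \lsbbi{} and avoids it by changing the calculus. It moves the
substitutions into an equality entailment, proves the new calculus equivalent
to the old one, uses admissibility of contraction to replace multisets by
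sets, and takes the quotient of a Hintikka sequent. The journal
version~\cite{HCGT18}, which covers BBI and many extensions, starts from sets
and explicit equality atoms, and reaches the calculi with substitutions by a
separate translation. The counter-model constructions of
Larchey-Wendling~\cite{LW16} and of Docherty and Pym~\cite{DP18} concern
tableau systems rather than \lsbbi.

We leave the calculus unchanged and restrict the search instead. Labels are
natural numbers, the unit label is $0$, and a label is only ever replaced by a
smaller one. The calculus allows this because it has an equality rule for each
direction. Along a branch, every formula and relational atom is then either
decomposed by its own rule or eventually left unchanged for ever. In both
cases the branch carries out the rule applications that the counter-model
needs. This is Lemma~\ref{lem:sat}, and it is the only step that goes beyond
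unfolding the semantics.

Compared with~\cite{HTG13}, the proof needs none of the four structural
lemmas, no cut reductions and no Hilbert system. Compared
with~\cite{HCGT14,HCGT18}, it needs no second calculus, no translation, no
equality entailment and no quotient. No derivation is ever transformed. The
ingredients are not new. The search tree goes back to
Sch\"utte~\cite{Sch56} and was used for labelled calculi by
Negri~\cite{Neg09}, signed formulae are as in Smullyan~\cite{Smu68}, and our
fair list of tasks plays the role of the schedulers of~\cite{LW16,HCGT14}.
Directing identifications downwards so that they stabilise is a device from
the chase in database theory~\cite{BV84}. Our contribution is to show that
this device makes all the proof transformations above unnecessary.

Section~\ref{sec:bbi} recalls the semantics and the calculus and checks
soundness. Section~\ref{sec:cutelim} proves completeness and cut-elimination,
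and Section~\ref{sec:conc} comments on further structural rules.

\section{The Labelled Sequent Calculus for BBI}
\label{sec:bbi}

\subsection{Syntax and Semantics of BBI}

With $p$ ranging over propositional variables, the formulae are
\[
A ::= p \mid \top \mid \bot \mid A\land A \mid A\limp A \mid
      \top^* \mid A*A \mid A\mimp A .
\]
As in~\cite{HTG13}, $\lnot A$ stands for $A\limp\bot$ and $A\lor B$ for
$\lnot(\lnot A\land\lnot B)$. A \emph{frame} $(\mathcal M,\simp,\epsilon)$ is
a set $\mathcal M$ of worlds with an element $\epsilon$ and a ternary
relation, written $a,b\simp c$, that satisfies:
\begin{itemize}
\item \emph{Identity:} $\epsilon,a\simp b$ iff $a=b$.
\item \emph{Commutativity:} if $a,b\simp c$ then $b,a\simp c$.
\item \emph{Associativity:} if $x,y\simp z$ and $u,v\simp x$, then
  $u,w\simp z$ and $y,v\simp w$ for some $w$.
\end{itemize}
Frames are the non-deterministic monoids, with $a,b\simp c$ read as
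$c\in a\circ b$. A \emph{model} is a frame with a valuation $\nu$ that assigns
a set of worlds to each variable. The forcing relation $\Vdash$ treats
$\top,\bot,\land,\limp$ classically at each world, and
\[
\begin{array}{l@{\quad}c@{\quad}l}
m\Vdash p        & \text{iff} & m\in\nu(p),\\
m\Vdash \top^*   & \text{iff} & m=\epsilon,\\
m\Vdash A*B      & \text{iff} & a\Vdash A \text{ and } b\Vdash B
                   \text{ for some } a,b \text{ with } a,b\simp m,\\
m\Vdash A\mimp B & \text{iff} & b\Vdash B \text{ whenever } a,m\simp b
                   \text{ and } a\Vdash A.
\end{array}
\]
In associativity and in the last clause we have ordered the first two
arguments of $\simp$ to match the rules below. By commutativity these
definitions are equivalent to those of~\cite{HTG13}. A formula is \emph{valid}
if every world of every model forces it.

\subsection{The Labelled Sequent Calculus}

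We take the \emph{labels} to be the natural numbers. The label constant
$\epsilon$ is $0$, and the positive integers are the label variables. In a
sequent $\Gamma\vdash\Delta$, the antecedent is a finite multiset of
relational atoms $(x,y\simp z)$ and labelled formulae $w:A$, and the succedent
is a finite multiset of labelled formulae. We regard the sequent as a single
multiset of \emph{items}: its relational atoms, an item $\Lf{w:A}$ for each
$w:A$ on the left, and an item $\Rf{w:A}$ for each $w:A$ on the right.
Multiset union is written ``$;$'', and $[y/x]$ replaces every occurrence of
$x$ by $y$.

\begin{definition}[Sequent Validity]
Take a model and a map $\rho$ from labels to worlds with
$\rho(\epsilon)=\epsilon$. The item $(x,y\simp z)$ \emph{holds} if
$\rho(x),\rho(y)\simp\rho(z)$, the item $\Lf{w:A}$ holds if $\rho(w)\Vdash A$,
and the item $\Rf{w:A}$ holds if $\rho(w)\not\Vdash A$. A sequent is
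\emph{falsifiable} if all its items hold for some model and some $\rho$, and
is \emph{valid} otherwise.
\end{definition}

\begin{figure}[t]
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{l@{\qquad}l@{\qquad}l}
\textbf{Rule} & \textbf{Trigger} & \textbf{Outcomes}\\
\hline
id       & \Lf{w:p};\ \Rf{w:p}   & \text{none}\\
\bot L   & \Lf{w:\bot}           & \text{none}\\
\top R   & \Rf{w:\top}           & \text{none}\\
\top^* R & \Rf{\epsilon:\top^*}  & \text{none}\\
\hline
{\land}L\ \dagger & \Lf{w:A\land B} & \Lf{w:A};\ \Lf{w:B}\\
{\land}R\ \dagger & \Rf{w:A\land B} & \Rf{w:A}\ \mid\ \Rf{w:B}\\
{\limp}L\ \dagger & \Lf{w:A\limp B} & \Rf{w:A}\ \mid\ \Lf{w:B}\\
{\limp}R\ \dagger & \Rf{w:A\limp B} & \Lf{w:A};\ \Rf{w:B}\\
{*}L\ \dagger     & \Lf{z:A*B}
   & (\hat x,\hat y\simp z);\ \Lf{\hat x:A};\ \Lf{\hat y:B}\\
{\mimp}R\ \dagger & \Rf{y:A\mimp B}
   & (\hat x,y\simp\hat z);\ \Lf{\hat x:A};\ \Rf{\hat z:B}\\
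\hline
{*}R     & (x,y\simp z);\ \Rf{z:A*B}      & \Rf{x:A}\ \mid\ \Rf{y:B}\\
{\mimp}L & (x,y\simp z);\ \Lf{y:A\mimp B} & \Rf{x:A}\ \mid\ \Lf{z:B}\\
\hline
E   & (x,y\simp z)                & (y,x\simp z)\\
U   & \text{empty}                & (x,\epsilon\simp x)\\
A   & (x,y\simp z);\ (u,v\simp x) & (u,\hat w\simp z);\ (y,v\simp\hat w)\\
A_C & (x,y\simp x)                & (x,\hat w\simp x);\ (y,y\simp\hat w)\\
\hline
\top^* L\ \dagger & \Lf{w:\top^*}        & [\epsilon/w]\\
Eq_1              & (\epsilon,w\simp w') & [w'/w]\\
Eq_2              & (\epsilon,w'\simp w) & [w'/w]\\
\hline
\end{array}
\]
\caption{The rules of \lsbbi{} other than $cut$. A bar separates outcomes.
Rules marked $\dagger$ delete their trigger. Labels with a hat are
\emph{fresh}: they are distinct label variables that do not occur in the
conclusion. The last three rules require $w\neq\epsilon$.}
\label{fig:rules}
\end{figure}

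Figure~\ref{fig:rules} transcribes the rules of~\cite[Fig.~1]{HTG13}, one per
row.\footnote{The side condition printed there for ${\mimp}R$ names $x$ and
$y$. As the accompanying text makes clear, $x$ and $z$ are meant.} The
conclusion of a rule is any sequent that contains the \emph{trigger}, and
there is one premise for each \emph{outcome}. To form the premise, first
delete one copy of the trigger if the rule is marked $\dagger$. Then add the
outcome if it is a list of items, or apply it to the whole sequent if it is a
substitution. For instance, the rows ${*}L$ and $Eq_1$ are the rules
\[
\frac{(x,y\simp z);\Gamma;x:A;y:B\vdash\Delta}{\Gamma;z:A*B\vdash\Delta}
\qquad\text{and}\qquad
\frac{(\epsilon,w'\simp w');\Gamma[w'/w]\vdash\Delta[w'/w]}
     {(\epsilon,w\simp w');\Gamma\vdash\Delta}
\]
with $x,y$ fresh and $w\neq\epsilon$. The only other rule of \lsbbi{} is
\[
\frac{\Gamma\vdash x:A;\Delta \qquad \Gamma';x:A\vdash\Delta'}
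     {\Gamma;\Gamma'\vdash\Delta;\Delta'}\ cut .
\]

\subsection{Soundness}

\begin{theorem}[Soundness]
\label{thm:sound}
Every sequent derivable in \lsbbi, with or without $cut$, is valid.
\end{theorem}

\begin{proof}
Suppose that all items of the conclusion of a rule hold. It suffices to show
that all items of some premise hold, after redefining $\rho$ on the fresh
labels. The triggers in the first block of Figure~\ref{fig:rules} never hold.
In the second and third blocks, the forcing clause for the main connective
makes one outcome hold; for ${*}L$ and ${\mimp}R$ we send the fresh labels to
the witnesses in that clause. In the fourth block, $E$ is commutativity, $U$
follows from identity and commutativity, and $A$ and $A_C$ are instances of
associativity. In the last block, the trigger makes the two labels in the
substitution denote the same world, so substituting changes no truth value.
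For $cut$, one of $\Rf{x:A}$ and $\Lf{x:A}$ holds.\qed
\end{proof}

\section{Completeness and Cut-elimination}
\label{sec:cutelim}

Fix a sequent $S$. We define a search tree for $S$ and show that any infinite
branch of it yields a counter-model. Both theorems then follow.

\subsection{The search tree}

\begin{definition}[Task]
\label{def:task}
A \emph{task} is a row of Figure~\ref{fig:rules} with formulae and labels
filled in for all its letters except the fresh labels, such that
\begin{enumerate}
\item the formulae filled in are subformulae of formulae of $S$;
\item no item occurs twice in the trigger;
\item if the outcome is a substitution $[y/x]$, then $y<x$.
\end{enumerate}
\end{definition}

There are countably many tasks, so we can fix a list $t_0,t_1,t_2,\dots$ in
which each of them occurs infinitely often.

The \emph{search tree} grows upwards from the root $S$. Call a label $x$
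\emph{retired} at a node if a substitution $[y/x]$ was applied on the path
from the root to that node. A task is \emph{enabled} at a node if the sequent
there contains its trigger and none of its labels is retired. At a node of
depth $n$ we proceed as follows.
\begin{itemize}
\item If $t_n$ is enabled, we \emph{execute} it: the children of the node are
  the premises of this rule application. As fresh labels we take the least
  positive integers that occur in no sequent on the path.
\item Otherwise the step is idle: the node has one child, with the same
  sequent.
\end{itemize}
Every executed step is a correct inference of \lsbbi, since $y<x$ implies
$x\neq\epsilon$. Also, \emph{a retired label never reappears on the path}.
Indeed, the substitution removes all its occurrences, it is never again chosen
as fresh, and no task that mentions it is enabled.

\subsection{The counter-model}

Suppose that the search tree has an infinite branch $S=S_0,S_1,S_2,\dots$.
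Let $W$ be the set of labels that are never retired on this branch. It
contains $\epsilon=0$. Any other label $x\notin W$ is retired exactly once, by
a substitution $[y/x]$ with $y<x$. We may therefore define
$\rho:\mathbb N\to W$ by recursion:
\[
\rho(x)=x \ \text{ if } x\in W, \qquad\qquad
\rho(x)=\rho(y) \ \text{ if the branch applies } [y/x].
\]
We apply $\rho$ to items, outcomes and tasks label by label, and put
\[
H=\{\rho(\varphi) \mid \varphi \text{ is an item of some } S_n\}.
\]
All labels in $H$ belong to $W$. All formulae in $H$ are subformulae of
formulae of $S$, by inspection of the rules.

\begin{lemma}[Saturation]
\label{lem:sat}
Let $t$ be a task whose labels are in $W$ and whose trigger is contained in
$H$. Then some outcome of $t$ is a list of items that is contained in $H$,
for suitable values in $W$ of the fresh labels. In particular, $t$ is in
neither the first nor the last block of Figure~\ref{fig:rules}.
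\end{lemma}

\begin{proof}
We first show that the branch executes a task $t'$ with $\rho(t')=t$. For each
item $\psi$ of the trigger of $t$, choose an occurrence on the branch of an
item whose image under $\rho$ is $\psi$, and follow this occurrence upwards.
Each step deletes it, leaves it unchanged, or replaces a label in it by a
smaller label with the same image under $\rho$.

Suppose that one of these occurrences is deleted, and let $t'$ be the task
that deletes it. The trigger of a $\dagger$-rule is a single item, which
determines the task, and an item with that sign and main connective occurs in
the trigger of no other row. Hence $\rho(t')=t$.

Suppose that none is deleted. Since labels can decrease only finitely often,
each occurrence is eventually constant. Its final form contains no label that
has already been retired, because such labels do not reappear. It contains no
label that is retired later, because it would then change again. So the final
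form is fixed by $\rho$, and is the item $\psi$ itself. As the items of the
trigger are distinct and the labels of $t$ are never retired, $t$ is enabled
at every sufficiently large depth. It occurs infinitely often in the list, so
it is executed, and we take $t'=t$.

The branch is infinite, so it continues through some outcome $Q$ of $t'$. If
$Q$ were a substitution $[y/x]$, then $\rho(x)=\rho(y)$, and the outcome
$[\rho(y)/\rho(x)]$ of $t$ would violate condition~3 of
Definition~\ref{def:task}. Thus $Q$ is a list of items of the next sequent on
the branch, and $\rho(Q)\subseteq H$ is the required outcome of $t$.\qed
\end{proof}

For $a,b,c\in W$, let $a,b\simp c$ mean that the atom $(a,b\simp c)$ is in
$H$, and let $\nu(p)=\{w\in W\mid \Lf{w:p}\in H\}$.

\begin{lemma}[Counter-model]
\label{lem:model}
$(W,\simp,\epsilon,\nu)$ is a model in which every item of $S$ holds under
$\rho$.
\end{lemma}

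\begin{proof}
Below, naming a rule means applying Lemma~\ref{lem:sat} to a task of that
rule.

We begin with the frame conditions. Commutativity is given by $E$. By $U$ and
$E$ we have $\epsilon,a\simp a$ for every $a\in W$. Conversely, if
$\epsilon,a\simp b$ then $b<a$ is excluded by $Eq_1$ and $a<b$ by $Eq_2$, so
$a=b$. For associativity, let $(x,y\simp z)$ and $(u,v\simp x)$ be in $H$. If
these atoms differ, $A$ supplies the witness. If they coincide, then $u=x=z$
and $v=y$, and $A_C$ supplies it.

Next we show that every item of $H$ holds. Each of its labels denotes itself,
because $\rho$ fixes $W$. Relational atoms hold by definition. For the other
items we use induction on the formula.
\begin{itemize}
\item \emph{Variables.} An item $\Lf{w:p}\in H$ holds by the definition of
  $\nu$. If $\Rf{w:p}\in H$, then $\Lf{w:p}\notin H$ by $id$, so
  $w\notin\nu(p)$.
\item \emph{Constants.} The items $\Lf{w:\top}$ and $\Rf{w:\bot}$ always hold,
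  while $\Lf{w:\bot}$ and $\Rf{w:\top}$ are not in $H$, by $\bot L$ and
  $\top R$. If $\Rf{w:\top^*}\in H$ then $w\neq\epsilon$, by $\top^*R$. If
  $\Lf{w:\top^*}\in H$ then $w=\epsilon$, since $\top^*L$ excludes $w>0$.
\item \emph{The six triggers of the second block.} By the corresponding rule,
  $H$ contains an outcome. It consists of relational atoms and items with
  smaller formulae, so all its items hold. By the forcing clause the trigger
  then holds; for ${*}L$ and ${\mimp}R$ the witnesses are the values of the
  fresh labels.
\item \emph{$\Rf{z:A*B}$.} Whenever $x,y\simp z$, rule ${*}R$ puts $\Rf{x:A}$
  or $\Rf{y:B}$ in $H$, so $x\not\Vdash A$ or $y\not\Vdash B$. Hence
  $z\not\Vdash A*B$.
\item \emph{$\Lf{y:A\mimp B}$.} Whenever $x,y\simp z$, rule ${\mimp}L$ puts
  $\Rf{x:A}$ or $\Lf{z:B}$ in $H$, so $x\not\Vdash A$ or $z\Vdash B$. Hence
  $y\Vdash A\mimp B$.
\end{itemize}
Finally, if $\varphi$ is an item of $S$, then $\rho(\varphi)\in H$ holds, and
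this says that $\varphi$ holds under $\rho$.\qed
\end{proof}

\subsection{The main theorems}

\begin{theorem}[Completeness]
\label{thm:complete}
Every valid sequent has a cut-free derivation in \lsbbi.
\end{theorem}

\begin{proof}
If $S$ is valid, its search tree has no infinite branch, by
Lemma~\ref{lem:model}. Each node has at most two children, so the tree is
finite by K\"onig's lemma. Every leaf is the conclusion of a rule without
premises. Omitting the idle steps leaves a cut-free derivation of $S$.\qed
\end{proof}

\begin{corollary}[Formula validity]
Let $w$ be a label variable. A formula $A$ is valid exactly when
${}\vdash w:A$ has a derivation in \lsbbi, and exactly when it has a cut-free
one.
\end{corollary}

\begin{proof}
As $w$ can denote any world, $A$ is valid iff ${}\vdash w:A$ is valid. Apply
Theorems~\ref{thm:sound} and~\ref{thm:complete}.\qed
\end{proof}

\begin{theorem}[Cut-elimination]
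\label{thm:cut}
Every sequent that has a derivation in \lsbbi{} has a cut-free one.
\end{theorem}

\begin{proof}
Such a sequent is valid by Theorem~\ref{thm:sound}, so
Theorem~\ref{thm:complete} applies.\qed
\end{proof}

The list of tasks can be generated by an algorithm, and then so can the search
tree. Cut-elimination is therefore effective: the search on the end sequent of
any derivation terminates and returns a cut-free derivation.

\section{Conclusion and Future Work}
\label{sec:conc}

Once substitutions are directed downwards, a single saturation lemma gives
both completeness and cut-elimination for \lsbbi, for all sequents.
Admissibility of label substitution, weakening and contraction in the cut-free
calculus is now a consequence, since these operations preserve validity.

The argument extends to other rules that identify labels. Partial determinism
and cancellativity correspond to the rows
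\[
\begin{array}{l@{\qquad}l@{\qquad}l}
P & (a,b\simp c);\ (a,b\simp d) & [c/d]\\
C & (a,b\simp c);\ (a,d\simp c) & [b/d]
\end{array}
\]
with $d\neq\epsilon$, which are versions of the rules so named
in~\cite{HTG13}. Each is sound on the frames with the corresponding property.
If either or both are added to the last block of Figure~\ref{fig:rules}, the
proofs of Lemmas~\ref{lem:sat} and~\ref{lem:model} are unchanged. Each trigger
is symmetric in the two labels to be identified, so Lemma~\ref{lem:sat} shows
that these labels are equal whenever the trigger lies in $H$. The
counter-model thus has the required property, and completeness and
cut-elimination follow as before.

Our proof does not give the height bounds in the structural lemmas
of~\cite{HTG13}, nor local reduction steps for cuts. It would be interesting
to find a list of tasks for which the size of the search tree can be usefully
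bounded in terms of a given derivation with cuts.

\end{document}
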